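\documentclass[reqno,12pt]{article}

\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T2A,T1]{fontenc}
\usepackage[utf8]{inputenc}

\numberwithin{equation}{section}

\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{defi}{Definition}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\theoremstyle{remark}
\newtheorem{Remark}{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Qbar}{\overline{\mathbb Q}}
\newcommand{\EE}{{\bf E}}
\newcommand{\GG}{{\bf G}}
\newcommand{\DD}{{\bf D}}
\newcommand{\calN}{\mathcal N}
\newcommand{\calL}{\mathcal L}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\antie}{\text{\fontencoding{T2A}\selectfont\CYREREV}}

\begin{document}

\title{A short proof that values of $G$-functions are polynomials in values of arithmetic Gevrey series of orders $-1$ and $1$}
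\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Fischler and Rivoal proved that each value of a $G$-function is a polynomial in values of $E$-functions and of Borel-Laplace sums of \antie-functions, and that values of $G$-functions are exactly the finite limits of $E$-functions at infinity. We give a short proof of both statements, whose only non-elementary ingredient is the Andr\'e-Chudnovsky-Katz theorem. It uses no $E$-operators, no asymptotic expansions of $E$-functions and no Stokes constants. The main step is to cut the Laurent series of $e^sY(\alpha/s)$ in two, where $Y$ is a vector of $G$-functions, and to apply variation of constants to one half.
\end{abstract}

\section{Introduction}\label{sec:intro}

Fix an embedding of $\Qbar$ into $\mathbb C$. A series $\sum_{n\ge0}a_nz^n$ with algebraic coefficients is a $G$-function if it satisfies a non-zero linear differential equation over $\Qbar(z)$ and if, for some $C>0$, the conjugates of $a_n$ and a common denominator of $a_0,\ldots,a_n$ are bounded by $C^{n+1}$. The associated series $\sum a_nz^n/n!$ and $\sum n!\,a_nz^n$ are then called an $E$-function and an \antie-function. In Andr\'e's language \cite{andre}, these are the holonomic arithmetic Gevrey series of orders $0$, $-1$ and $1$.

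Fischler and Rivoal \cite{gvalues, ateo, fuchsien} attached a ring of numbers to each class. The ring $\EE$ consists of the values of $E$-functions at algebraic points. The ring $\GG$ consists of the values of analytic continuations of $G$-functions at algebraic points $\alpha$. Here $\alpha$ may be a singularity, provided the function has a finite limit as $z\to\alpha$ with $\arg(z-\alpha)$ bounded. The ring $\DD$ consists of the Borel-Laplace sums at $z=1$ of \antie-functions, taken in the direction $0$, or in a slightly shifted direction if $0$ is anti-Stokes. All we need to know about $\DD$ is that
\begin{equation}\label{eq:D}
\int_0^{+\infty}e^{-u}h(u)\,du\in\DD
\end{equation}
whenever $h$ is a $G$-function which extends holomorphically to $\Re u\ge0$ with polynomial growth. Indeed, this integral is the Borel-Laplace sum of the \antie-function associated with $h$, and a small rotation of the half-line does not change it.

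The purpose of this paper is to give a simpler proof of the following result \cite[Theorem~1]{FR}.

\begin{theo}[Fischler, Rivoal]\label{theo:main}
$(i)$ The $\Qbar$-algebra generated by $\EE$ and $\DD$ contains $\GG$.

$(ii)$ For a complex number $\xi$, the following are equivalent: $\xi\in\GG$; $\xi$ is the limit of an $E$-function at infinity in some direction; $\xi$ is a convergent integral $\int_0^\infty F(x)\,dx$ of an $E$-function $F$ in some direction.
\end{theo}

The proof in \cite{FR}, the only one we know of, goes through the theory of $E$-operators at their irregular singularity. For $(i)$, the number $\xi\in\GG$ is first realized as a coefficient in the asymptotic expansion of an $E$-function, by \cite[Theorem~3]{probsiegel} and its proof. This expansion is written in Andr\'e's basis of formal solutions at infinity \cite{andre}. The basis is summed in a large sector, and the Stokes constants are recovered from a wronskian computed in \cite{fuchsien}. For $(ii)$, one inclusion rests on the main theorem of \cite{gvalues}, and the other on the arithmetic description of asymptotic expansions in \cite{ateo}.

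We use none of these results, but only the classical theorem on which they are built (see \cite[p.~719]{andre} or \cite[\S4.1]{gvalues}). Let $\calN$ be the ring of finite sums of terms $z^r(\log z)^kg(z)$, where $r\in\Q$, $k\in\N$ and $g$ is a $G$-function.

\begin{thmx}[Andr\'e, Chudnovsky, Katz]\label{theo:ack}
Let $L$ be the monic differential operator over $\Qbar(z)$ of minimal order which annihilates a given non-zero $G$-function. Then $L$ is fuchsian with rational exponents. At each $\alpha\in\Qbar$ it has a basis of solutions of the form $y_j(z-\alpha)$ with $y_j\in\calN$. If $\alpha$ is not a singularity of $L$, the $y_j$ can be taken to be $G$-functions.
\end{thmx}

The new step is Theorem~\ref{theo:split} in \S\ref{ssec:first}. For a vector $Y$ of $G$-functions which solves a differential system, and a small algebraic number $\alpha$, we write $e^sY(\alpha/s)=P(s)+N(s)$, where $P$ collects the non-negative powers of $s$ and $N$ the negative ones. The entries of $P(1)$ lie in $\EE$. The vector $N$ solves an inhomogeneous system whose right-hand side is rational with coefficients in $\EE$, and integrating this system from $1$ to $+\infty$ produces integrals of the form \eqref{eq:D}.

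The other steps use known ideas. The reduction to small $\alpha$ is a weak form of the results of \cite{gvalues} on connection constants. We prove it in full by the method of that paper: stepwise analytic continuation, wronskians, and extraction of roots to handle logarithms. In $(ii)$, the integral \eqref{eq:borel} is the one used in \cite{FR}, and asymptotic expansions are replaced with the classical Abelian theorem for Laplace transforms.

Section~\ref{sec:local} contains the reduction to small $\alpha$, and \S\ref{sec:proof} the proof of Theorem~\ref{theo:main}. We use freely the following elementary closure properties. Both $E$-functions and $G$-functions form $\Qbar$-algebras, stable under $\frac d{dz}$, $\int_0^z$ and $z\mapsto az$ with $a\in\Qbar$. The class of $G$-functions contains $\log(1+z)$, the series $(1+z)^r$ with $r\in\Q$, and the elements of $\Qbar(z)$ without a pole at $0$. It is stable under $z\mapsto az/(1-bz)$ with $a,b\in\Qbar$.

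\section{Local values of $G$-functions}\label{sec:local}

\subsection{Definition and properties}

We first restate Theorem~\ref{theo:ack} for systems.

\begin{defi}\label{def:adm}
A matrix $A\in M_\mu(\Qbar(z))$ is \emph{admissible} if, at each $\alpha\in\Qbar$, the system $Y'=AY$ has a fundamental matrix $Z_\alpha$ such that the entries of $Z_\alpha(\alpha+z)$ and of its inverse belong to $\calN$, and are $G$-functions if $\alpha$ is not a pole of $A$.
\end{defi}

If $A(z)$ is admissible, so is $A(\beta+z)$ for each $\beta\in\Qbar$.

\begin{lem}\label{lem:adm}
Every $G$-function is the first entry of a vector $Y$ of $G$-functions such that $Y'=AY$ with $A$ admissible.
\end{lem}

\begin{defi}\label{def:local}
Let $A$ be admissible, and let $Y$ be a vector of $G$-functions with $Y'=AY$. Let $\alpha\in\Qbar^*$ be such that $A$ has no pole in $0<|z|\le|\alpha|$. The entries of $Y(\alpha)$ are called \emph{local values}. We write $\GG_0$ for the $\Qbar$-algebra generated by all local values.
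\end{defi}

In this situation the differential system shows that the radius of convergence of $Y$ is greater than $|\alpha|$. By Lemma~\ref{lem:adm}, for any $G$-function $g$, the number $g(\alpha)$ is a local value for all sufficiently small $\alpha\in\Qbar^*$.

\begin{prop}\label{prop:gen}
The ring $\GG$ is contained in $\GG_0$.
\end{prop}

\subsection{Proofs concerning local values}

\begin{proof}[Proof of Lemma~\ref{lem:adm}]
Let $g\ne0$ be a $G$-function and $L$ its minimal operator, of order $\mu$. Take $Y={}^t(g,g',\ldots,g^{(\mu-1)})$, let $A$ be the companion matrix of $L$, and let $Z_\alpha$ be the wronskian matrix of the basis given by Theorem~\ref{theo:ack}. Its entries have the required form, so by Cramer's rule it is enough to consider $1/\det Z_\alpha$.

Since $L$ is fuchsian with rational exponents, $\operatorname{tr}A=\sum_\zeta r_\zeta/(z-\zeta)$, where $\zeta$ runs over the poles of $A$ and $r_\zeta\in\Q$. Put $r_\alpha=0$ if $\alpha$ is not a pole. Liouville's formula gives
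$$
\det Z_\alpha(\alpha+z)=c\,z^{r_\alpha}\prod_{\zeta\ne\alpha}\Big(1+\frac z{\alpha-\zeta}\Big)^{r_\zeta},\qquad c\ne0.
$$
The constant $c$ is algebraic, because the left-hand side is in $\calN$. The inverse of the right-hand side is therefore $z^{-r_\alpha}$ times a $G$-function.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:gen}]
Let $\xi$ be the value at $\alpha\in\Qbar$ of a $G$-function $g$, continued along some path. Let $Y$ and $A$ be given by Lemma~\ref{lem:adm}. After a small deformation of the path, we may perform the continuation through distinct algebraic points $\beta_0,\ldots,\beta_m$ with the following properties:
\begin{itemize}
\item $\beta_0\ne0$ is so close to $0$ that the entries of $Y(\beta_0)$ are local values;
\item $A$ has no pole in the discs $|z-\beta_j|\le|\beta_{j+1}-\beta_j|$;
\item $w=\beta_m-\alpha$ is non-zero, and so small that $h(w)$ is a local value for each of the finitely many $G$-functions $h$ which occur in $Z_\alpha(\alpha+z)^{-1}$.
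\end{itemize}
We have
$$
Y(\beta_{j+1})=Z_{\beta_j}(\beta_{j+1})\,Z_{\beta_j}(\beta_j)^{-1}\,Y(\beta_j).
$$
The entries of the first factor are local values, for the matrix $A(\beta_j+z)$, and those of the second are algebraic. By induction, $Y(\beta_m)\in\GG_0^\mu$.

Near $\alpha$ we have $Y=Z_\alpha c$, where $c=Z_\alpha(\beta_m)^{-1}Y(\beta_m)$. The entries of $Z_\alpha(\beta_m)^{-1}$ are sums of terms $w^r(\log w)^kh(w)$, with $w^r\in\Qbar$ and $h(w)\in\GG_0$. Moreover $\log w\in\GG_0$: for a large integer $M$, the number $\frac1M\log w$ is the value of $\log(1+z)$ at the small algebraic point $\exp(\frac1M\log w)-1$. Hence $c\in\GG_0^\mu$, and near $\alpha$ there is a convergent expansion
$$
g(z)=\sum_{r,k}c_{r,k}\,(z-\alpha)^r\log^k(z-\alpha),\qquad c_{r,k}\in\GG_0,
$$
where $k$ is bounded and $r$ runs over a discrete subset of $\Q$ which is bounded below. If $g\neq0$, the dominant term is obtained by taking the least $r$, and then the greatest $k$, such that $c_{r,k}\neq0$. Since $g$ has a finite limit, this term has either $r>0$ or $r=k=0$. In both cases $\xi=c_{0,0}\in\GG_0$.
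\end{proof}

\section{Proof of Theorem~\ref{theo:main}}\label{sec:proof}

\subsection{An example}

The method for $(i)$ is already visible on $\log2$. Let $W(s)=-e^s\log(1-\frac1{2s})$ for $|s|>\frac12$, and write $W=P+N$ as in the introduction. We have $W'-W=e^s\big(\frac1s-\frac2{2s-1}\big)$. Keeping only the negative powers of $s$ gives
$$
N'(s)-N(s)=\frac1s-\frac{2\sqrt e}{2s-1}.
$$
Multiply by $e^{1-s}$ and integrate from $1$ to $+\infty$ to obtain $N(1)$. The equality $W(1)=P(1)+N(1)$ then reads
$$
e\log2=\sum_{j\ge1}\frac1{j!}\sum_{n=1}^j\frac1{n2^n}
+2\sqrt e\int_0^{+\infty}\frac{e^{-u}\,du}{1+2u}-\int_0^{+\infty}\frac{e^{-u}\,du}{1+u}.
$$
The series and the numbers $\sqrt e$ and $e^{-1}$ are in $\EE$, while both integrals are in $\DD$.

\subsection{Polynomials in elements of $\EE$ and $\DD$}\label{ssec:first}

Since $e^{-1}\in\EE$, part $(i)$ of Theorem~\ref{theo:main} follows from Proposition~\ref{prop:gen} and the next result.

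\begin{theo}\label{theo:split}
Let $A$, $Y$ and $\alpha$ be as in Definition~\ref{def:local}. There are vectors $p,v_0,\ldots,v_d\in\EE^\mu$ and matrices $D_0,\ldots,D_d\in M_\mu(\DD)$ such that
$$
e\,Y(\alpha)=p-\sum_{j=0}^dD_jv_j.
$$
\end{theo}

\begin{proof}
Write $Y(\alpha z)=\sum_{n\ge0}y_nz^n$. The function $Y(\alpha/s)$ is holomorphic for $|s|>\rho$, with some $\rho<1$. It solves the system with matrix $B(s)=-\alpha s^{-2}A(\alpha/s)$, which has no pole in $|s|\ge1$. Let $q\in\Qbar[s]$ be the least common denominator of the entries of $B$. For $|s|>\rho$, expand
$$
e^sY(\alpha/s)=\sum_{k\in\Z}w_ks^k=P(s)+N(s),\qquad P(s)=\sum_{k\ge0}w_ks^k,\qquad N(s)=\sum_{k<0}w_ks^k.
$$

\medskip
\noindent\emph{Step 1: the vectors $w_k$ and $P(1)$ are in $\EE^\mu$.} We have
$$
w_k=\sum_{n\ge\max(0,-k)}\frac{y_n}{(n+k)!}\qquad\text{and}\qquad P(1)=\sum_{j\ge0}\frac{y_0+\cdots+y_j}{j!}.
$$
The first is the value at $1$ of an iterated derivative or primitive of the vector of $E$-functions $\sum y_nx^n/n!$. The second is the value at $1$ of the vector of $E$-functions associated with $Y(\alpha z)/(1-z)$. We put $p=P(1)$.

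\medskip
\noindent\emph{Step 2: an equation for $N$.} The operator $\calL=q(s)\big(\frac d{ds}-1-B(s)\big)$ has polynomial coefficients over $\Qbar$ and annihilates $P+N$, so that $\calL N=-\calL P$. The right-hand side contains no negative power of $s$, and the left-hand side only finitely many positive powers. Both are therefore equal to a polynomial:
\begin{equation}\label{eq:inhom}
q(s)\big(N'(s)-N(s)-B(s)N(s)\big)=\sum_{j=0}^dv_js^j.
\end{equation}
Each entry of $v_j$ is a finite $\Qbar$-linear combination of entries of the $w_k$, so $v_j\in\EE^\mu$.

\medskip
\noindent\emph{Step 3: variation of constants.} The matrix $H(s)=Z_\alpha(\alpha)Z_\alpha(\alpha/s)^{-1}$ satisfies $H'=-HB$ and $H(1)=I$, so it extends holomorphically to $\Re s\ge1$. It has polynomial growth there, because for large $s$ it is a constant matrix times $Z_0(\alpha/s)^{-1}$. The entries of $H(1+u)$ are $G$-functions of $u$, because $\alpha$ is not a pole of $A$ and $\frac\alpha{1+u}-\alpha=\frac{-\alpha u}{1+u}$. As $q$ has no zero in $\Re s\ge1$, we deduce from \eqref{eq:D} that
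$$
D_j:=\int_0^{+\infty}e^{-u}\,\frac{(1+u)^j}{q(1+u)}\,H(1+u)\,du\in M_\mu(\DD).
$$
Now Eq.~\eqref{eq:inhom} can be written as
$$
\frac d{ds}\Big(e^{1-s}H(s)N(s)\Big)=e^{1-s}\sum_{j=0}^d\frac{s^j}{q(s)}H(s)\,v_j.
$$
Since $N$ is bounded on $[1,+\infty)$, integration over this half-line gives $-N(1)=\sum_jD_jv_j$. The result follows from $eY(\alpha)=P(1)+N(1)$.
\end{proof}

\subsection{Limits and integrals of $E$-functions}\label{ssec:second}

We now prove part $(ii)$. The limits of $E$-functions as $x\to+\infty$ on the real axis form a $\Qbar$-algebra, because $E$-functions do. This algebra contains every local value. Indeed, if the $G$-function $g(z)=\sum a_nz^n$ has radius of convergence greater than $|\alpha|$, termwise integration gives
\begin{equation}\label{eq:borel}
g(\alpha)=\lim_{x\to+\infty}\int_0^xe^{-t}\sum_{n\ge0}\frac{a_n\alpha^n}{n!}\,t^n\,dt,
\end{equation}
and the integral is an $E$-function of $x$. By Proposition~\ref{prop:gen}, each $\xi\in\GG$ is thus the limit at $+\infty$ of an $E$-function $\Phi$. It is also the integral over $[0,+\infty)$ of the $E$-function $\Phi'(x)+\Phi(0)e^{-x}$.

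Conversely, a convergent integral of an $E$-function is a limit of its primitive. So it remains to show that $\xi\in\GG$ whenever an $E$-function $F(x)=\sum a_nx^n/n!$ tends to $\xi$ along a half-line $\arg x=\theta$. Let $g(z)=\sum a_nz^n$, with $|a_n|\le C^{n+1}$. Choose $\omega\in\Qbar^*$ such that $\lambda=e^{i\theta}/\omega$ has positive real part. Since $F$ is bounded on the half-line, the function
$$
\varphi(\tau)=\frac\lambda\tau\int_0^{+\infty}e^{-\lambda t/\tau}F(e^{i\theta}t)\,dt
$$
is holomorphic near each $\tau>0$. For $0<\tau<\Re(\lambda)/C$ we may integrate termwise, and we find $\varphi(\tau)=g(\omega\tau)$. On the other hand, by dominated convergence,
$$
\varphi(\tau)=\lambda\int_0^{+\infty}e^{-\lambda t}F(e^{i\theta}\tau t)\,dt\longrightarrow\xi\qquad(\tau\to+\infty).
$$
Taking $\tau=z/(1-z)$, we see that the $G$-function $g\big(\omega z/(1-z)\big)$ continues analytically along $[0,1)$ and tends to $\xi$ at $1$. Hence $\xi\in\GG$, and Theorem~\ref{theo:main} is proved. \qed

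\begin{Remark}
Each element of $\GG_0$ is of the form $g(1)$, where $g$ is a $G$-function with radius of convergence greater than $1$. Proposition~\ref{prop:gen} therefore gives $\GG=\GG_0$. It also shows, as was known from \cite{gvalues}, that excluding singular points from the definition of $\GG$ does not change this ring.
\end{Remark}

\begin{Remark}
In \cite{FR}, part $(i)$ is obtained as a consequence of Theorem~5 of that paper: the ring ${\bf V}$ generated by $\GG$, $\EE$ and the numbers $\Gamma^{(k)}(a)$, with $k\in\N$ and $a\in\Q\setminus\Z_{\le0}$, is also generated by $\EE$ and $\DD$. This statement follows in turn from $(i)$, by the two remaining observations of \cite{FR}. The inclusion $\DD\subset{\bf V}$ is part of \cite[Theorem~3]{fuchsien}. For rational $a>0$, cutting Euler's integral at $1$ gives
$$
\Gamma^{(k)}(a)=(-1)^kk!\sum_{n\ge0}\frac{(-1)^n}{n!\,(n+a)^{k+1}}+e^{-1}\int_0^{+\infty}e^{-u}(1+u)^{a-1}\log^k(1+u)\,du\in\EE+e^{-1}\DD,
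$$
and the relation $\Gamma(a+1)=a\Gamma(a)$ handles negative $a$.
\end{Remark}

\bigskip

\noindent Keywords: $G$-functions, $E$-functions, \antie-functions, Borel-Laplace summation, Andr\'e-Chudnovsky-Katz theorem.

\medskip

\noindent MSC 2020: 11J91 (Primary), 34M03, 44A10 (Secondary).

\end{document}
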